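\documentclass[11pt]{report}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\G}{\Gamma}
\newcommand{\up}{\upsilon}
\newcommand{\m}{\mc{M}}
\newcommand{\h}{\mc{H}}
\newcommand{\F}{\mc{F}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\pagenumbering{roman}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\\ \ \\
\textbf{CLASSIFICATION OF BASES OF VECTOR-VALUED}\\
\textbf{MODULAR FORMS IN ARBITRARY DIMENSION}
\end{center}\medskip

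\noindent The vector-valued modular forms for a representation $\rho$ of the modular group have a
basis, over the ring of scalar forms, which consists of strings $G,DG,D^2G,\dots$ of modular
derivatives. The weights at which the strings begin and end form an invariant of $\rho$, which we
call its shape. It is finer than the Hilbert-Poincar\'e series, and it gives the graded Betti numbers
over the ring $\mc{R}$ of modular differential operators. We determine exactly which shapes occur for
irreducible $\rho$, in every dimension, for every multiplier system, and with no hypothesis on
$\rho(T)$. This extends Marks' description of bases in dimension less than six. We also find the
shapes which occur when the eigenvalues of $\rho(T)$ are prescribed and generic. As a consequence,
the largest number of generators needed over $\mc{R}$ for an irreducible representation of dimension
$d$ is $4d/5+O(1)$.

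\tableofcontents

\chapter{Introduction}
\pagenumbering{arabic}

A vector-valued modular form is a tuple of holomorphic functions on the upper half-plane which
transforms, under the slash action of $\G=SL(2,\bb{Z})$, by a representation $\rho$ of some dimension
$d$. The forms of all weights for $\rho$ and a multiplier system $\up$ make up a graded space
$\h(\rho,\up)$. Two operations produce new forms from old ones: multiplication by
$\m=\bb{C}[E_4,E_6]$, and the modular derivative $D$. Together they generate a skew polynomial ring
$\mc{R}$. To describe $\h(\rho,\up)$, one wants to know which forms must be supplied at the outset,
and how often each of them must be differentiated to obtain a basis over $\m$.\medskip

The general theory goes back to Knopp and Mason \cite{KM}, and Mason \cite{M2} answered this question
for $d=2$. Marks \cite{Ma1,Ma2} went on to treat irreducible representations with $d\leq5$ which are
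$T$-unitarizable (that is, $\rho(T)$ is similar to a unitary matrix). Under a further mild
hypothesis, which holds if no proper sub-product of the eigenvalues of $\rho(T)$ is a $12^{th}$ root
of unity, he obtained the following:
\begin{enumerate}
\item An $\m$-basis of $\h(\rho,\up)$ consisting of a few forms and their derivatives, and with it the
Hilbert-Poincar\'e series. There are two cases for $d=4$ and five for $d=5$.
\item A proof that $\h(\rho,\up)$ is a cyclic $\mc{R}$-module for $d\leq3$, but not always for
$d=4,5$.
\end{enumerate}

In arbitrary dimension, $\h(\rho,\up)$ is free of rank $d$ over $\m$, by work of Marks and Mason
\cite{MM}, Gannon \cite{G}, and Candelori and Franc \cite{CF}; see also the recent paper \cite{LWZ}.
The cyclic $\mc{R}$-modules are characterized in \cite{MM,FM}. The work closest to ours is that of
Franc and Mason \cite{FM}. They use the matrix of $D$ to show that the weights of a basis have no
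gaps, and to bound their multiplicities; these multiplicities are studied further in \cite{FR}.
Franc and Mason also point to the $\mc{R}$-module structure as a subject of its own. Beyond the
cyclic case and $d\leq5$, it does not seem to have been classified.\medskip

The purpose of this paper is to extend Marks' description of bases to all dimensions. The operator
$D$ induces a nilpotent operator on the $d$-dimensional space $\h/(E_4\h+E_6\h)$, and each graded
Jordan block lifts to a string $G,DG,\dots,D^{\ell-1}G$ of basis vectors. We call the list of the
first and last weights of these strings the \emph{shape} of $\rho$. From dimension six on, the shape
is not determined by the weights of a basis. In Chapter~\ref{ch:main} we prove the following, for
$d\geq2$:
\begin{enumerate}
\item Four explicit numerical conditions are necessary and sufficient for a shape to belong to an
irreducible representation. Making one inequality strict gives the answer for irreducible
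$T$-unitarizable representations (Theorem~\ref{thm:main}).
\item Suppose that the eigenvalues of $\rho(T)$ are prescribed, that no proper sub-product of them is
a $12^{th}$ root of unity, and that $d\geq3$. Then a shape whose weights have the correct sum occurs
if, and only if, some string passes through each intermediate weight, and at each weight there are no
more strings of length one than strings passing through (Theorem~\ref{thm:generic}). We also count the
parameters on which $\rho$ depends.
\item For irreducible $\rho$, the $\mc{R}$-module $\h(\rho,\up)$ is generated by at most $4d/5$ forms,
and this is sharp up to an additive constant. If no eigenvalue of $\rho(T)$ is a $12^{th}$ root of
unity, the sharp bound is $\lfloor d/2\rfloor$ (Theorem~\ref{thm:gens}).
\item For a large class of shapes, the hypothesis on the eigenvalues in 2.\ can be dropped
altogether (Theorem~\ref{thm:all}).
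\end{enumerate}
That hypothesis cannot be dropped for all shapes (Remark~\ref{rem:fail}). We do not determine the
list of shapes for every individual non-generic conjugacy class of $\rho(T)$.\medskip

The main step is to prescribe the eigenvalues of a block Hessenberg matrix whose diagonal and
subdiagonal blocks are fixed (Proposition~\ref{prop:flat}). Related completion problems are treated in
\cite{BGRS,HRW}. We reduce ours, by a conjugation of Miura type, to a dimension count modelled on
Crawley-Boevey's study of moment maps for quivers \cite{CB}. The difference is that the Jordan type of
one operator is held fixed here. The proof of Theorem~\ref{thm:all} also uses the standard
degeneration of a connection to a Higgs field, which goes back to Deligne and Simpson.

\section{Notation}

The variable in the upper half-plane $\bb{H}$ is $z$. We put $q=e^{2\pi iz}$, $\theta=q\,d/dq$, and
$q^L=e^{2\pi izL}$ for a matrix $L$. As usual $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
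$\eta$ is Dedekind's function, $\Delta=\eta^{24}$, and $E_k$ is the Eisenstein series with constant
term 1. The weight $k$ part of $\m$ is $\m_k$, and $\m_+$ is the ideal $(E_4,E_6)$. In weight $k$ the
modular derivative is $D=\theta-\frac{k}{12}E_2$. For a graded space $V=\bigoplus V_j$ we write
$V_{\leq j}=\bigoplus_{i\leq j}V_i$, and similarly $V_{<j}$.

\chapter{Background}

\section{Vector-valued modular forms}

We use the conventions of \cite[Ch.\ 2]{Ma1} for multiplier systems and for the slash operators
$|_k^\up$, which commute with $D$. A multiplier system $\up$ determines its weight modulo $\bb{Z}$. Fix
$\up$ and one of its two weights $k_0\in[0,2)$, and put
$$k_j=k_0+2j,\qquad\kappa_j=\frac{k_j}{12}\qquad(j\in\bb{Z}).$$
Then $e^{2\pi i\kappa_j}/\up(T)$ is a $12^{th}$ root of unity, and
\begin{equation}\label{eq:window}
0\leq\kappa_j<1\ \Longleftrightarrow\ 0\leq j\leq5.
\end{equation}
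The matrix $-I$ acts through all the $|_{k_j}^\up$ by the same sign, and by the opposite sign for the
other choice of $k_0$. We always assume that $\rho(-I)$ is this sign. For irreducible $\rho$ this only
fixes the choice of $k_0$.

Let $L$ be the matrix with $e^{2\pi iL}=\up(T)\rho(T)$ whose eigenvalues have real part in $[0,1)$. It
is a polynomial in $\rho(T)$. Its $d$ eigenvalues are the \textbf{exponents} of $\rho$. Thus $\rho$ is
$T$-unitarizable exactly when $L$ is diagonalizable with real eigenvalues.

\begin{defn}
Let $\h_j=\h_j(\rho)$ be the space of holomorphic $F:\bb{H}\to\bb{C}^d$ such that
$F|_{k_j}^\up\gamma=\rho(\gamma)F$ for all $\gamma\in\G$, and such that $q^{-L}F$ is holomorphic at
$q=0$. The value of $q^{-L}F$ there is the \textbf{leading coefficient} of $F$. We put
$\h=\h(\rho,\up)=\bigoplus_j\h_j$.
\end{defn}

For $T$-unitarizable $\rho$ this is the space studied in \cite{Ma1}. We need the free module theorem
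in the following form.

\begin{thm}[\cite{MM,G,CF}]\label{thm:free}
The $\m$-module $\h$ has a homogeneous basis $F_1,\dots,F_d$. The weights of any such basis add up to
$12\tr L$, and $\det(F_1,\dots,F_d)$ is a nonzero constant multiple of $\eta^{24\tr L}$.
\end{thm}

For diagonalizable $\rho(T)$ this is \cite[Th.\ 3.4]{G}. In general, division by $\eta^{2k_0}$ reduces
to integral weight and a shifted exponent matrix. The theorem then expresses the splitting of the
associated vector bundle into line bundles \cite[Prop.\ 3.6, Th.\ 5.5, Rem.\ 5.6]{CF}. Note that the
values of the $F_i$ at any point of $\bb{H}$ form a basis of $\bb{C}^d$, and so do their leading
coefficients.

\begin{defn}
Complex numbers $\lambda_1,\dots,\lambda_n$ are \textbf{generic} if
$\sum_{i\in I}\lambda_i\notin|I|\kappa_0+\frac16\bb{Z}$ for every nonempty proper subset $I$ of
$\{1,\dots,n\}$.
\end{defn}

The exponents of $\rho$ are generic if no proper sub-product of the eigenvalues of $\rho(T)$ is a
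$12^{th}$ root of unity.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[i)] The exponents of an $n$-dimensional subrepresentation of $\rho$ are $n$ of the exponents of
$\rho$, and their sum lies in $n\kappa_0+\frac16\bb{Z}$. In particular, a representation with generic
exponents is irreducible.
\item[ii)] If $\rho$ is irreducible and $d\geq2$, then $D$ is injective on $\h$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), apply Theorem~\ref{thm:free} to the subrepresentation. If $0\neq F\in\h_j$ and $DF=0$, then
$F=\eta^{2k_j}v$ for a constant vector $v$, which spans an invariant line. This gives ii).
\end{proof}

\section{Strings and shapes}

A \textbf{string} is a nonempty interval of integers $[a,b]$, and its length is $b-a+1$. A string of
length one is a \textbf{singleton}, written $[a]$, and all other strings are \textbf{long}. A
\textbf{shape} $\sigma$ is a finite multiset of strings, written additively. Its dimension is the sum
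of the lengths. The dual shape $\sigma^*$ is obtained by replacing each $[a,b]$ by $[-b,-a]$.

Let $V$ be a finite-dimensional graded space, and $N$ an endomorphism of degree one. By the graded
Jordan decomposition, $V$ has a homogeneous basis made of chains $v,Nv,\dots,N^{b-a}v$, where
$v\in V_a$ and $N^{b-a+1}v=0$. The strings $[a,b]$ form a shape, which classifies $(V,N)$ up to
isomorphism.

Since $D\m\subset\m_+$, the operator $D$ induces such an endomorphism $N$ of $V=\h/\m_+\h$. We call the
resulting shape the \textbf{shape of $\rho$}.

\begin{prop}\label{prop:strings}
Let $\rho$ have shape $\sigma$. There are forms $G_\alpha\in\h_a$, one for each string $\alpha=[a,b]$
of $\sigma$, such that the following hold:
\begin{enumerate}
\item[i)] The forms $G_\alpha,DG_\alpha,\dots,D^{b-a}G_\alpha$, taken over all $\alpha$, are an
$\m$-basis of $\h$, and $D^{b-a+1}G_\alpha\in\m_+\h$.
\item[ii)] The minimal free resolution of $\h$ over $\mc{R}$ has length one. Each string $[a,b]$
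contributes one generator, of weight $k_a$, and one relation, of weight $k_{b+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift the first vector of each chain. Then i) follows from Theorem~\ref{thm:free} and the graded
Nakayama lemma.

For ii), let $\ell_\alpha$ be the length of $\alpha$, and map the free module
$\bigoplus\mc{R}u_\alpha$ onto $\h$ by $u_\alpha\mapsto G_\alpha$. This module has the $\m$-basis
$D^iu_\alpha$, $i\geq0$. Say that $D^iu_\alpha$ has order $i-\ell_\alpha$. By i), the kernel contains an
element $w_\alpha$ equal to $D^{\ell_\alpha}u_\alpha$ plus an $\m_+$-combination of terms of negative
order. Then $D^nw_\alpha$ is $D^{n+\ell_\alpha}u_\alpha$ plus terms of order less than $n$. Hence the
$D^nw_\alpha$, together with the $D^iu_\alpha$ of negative order, are again an $\m$-basis. The latter
elements map to a basis of $\h$, so the kernel is free over $\mc{R}$ on the $w_\alpha$. The
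coefficients of the $w_\alpha$ have positive weight in $\mc{R}$, so the resolution is minimal.
\end{proof}

For a shape $\sigma$ and an integer $j$ we use the following counts:
\begin{center}
\begin{tabular}{cl}
$m_j$&the number of strings containing $j$,\\
$r_j$&the number of strings containing $j$ and $j+1$,\\
$p_j$&the number of strings containing $j-1$, $j$ and $j+1$,\\
$x_j$&the number of singletons $[j]$.
\end{tabular}
\end{center}
Thus $m_j=\dim V_j$, $r_j=\dim NV_j$ and $p_j=\dim N^2V_{j-1}$. Checking one string at a time gives
$x_j-p_j=m_j-r_{j-1}-r_j$. The \textbf{excess} at $j$ is
$$e_j=\max(0,\,x_j-p_j)=\max(0,\,m_j-r_{j-1}-r_j).$$
Put $h_j=\sum_{n\geq0}m_{j-n}\dim\m_{2n}$. If $\rho$ has shape $\sigma$ then $h_j=\dim\h_j$, and the
Hilbert-Poincar\'e series of $\h$ is
$$\Psi(\rho,\up)(t)=\frac{\sum_jm_jt^{k_j}}{(1-t^4)(1-t^6)}.$$
Finally, let $\omega_n=\dim\m_{2n+2}-\dim\m_{2n}$ for $n\geq0$. This sequence has period six and begins
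$-1,1,0,0,0,1$. We put
\begin{equation}\label{eq:phi}
\phi_j(\sigma)=r_j+\sum_{n\geq0}\omega_nm_{j-n}=(h_{j+1}-h_j)-(m_{j+1}-r_j).
\end{equation}

\begin{defn}
A shape $\sigma$ is \textbf{balanced} if $e_j=0$ for all $j$. Let $[a,b]$ be the smallest interval
containing all its strings. Then $\sigma$ is \textbf{linked} if either $\sigma$ is a single string of
length two, or $b-a\geq2$ and $p_j\geq1$ for all $a<j<b$.
\end{defn}

\begin{lem}\label{lem:graph}
Call two long strings of $\sigma$ \emph{adjacent} if they have at least two integers in common and one
of them has length at least three. If $\sigma$ is linked, the resulting graph on its long strings is
connected.
\end{lem}

\begin{proof}
We may assume $b-a\geq2$. For $a<j<b$ choose a string $\alpha_j\supset[j-1,j+1]$. Then $\alpha_j$ and
$\alpha_{j+1}$ are the same member of $\sigma$ or are adjacent. Any other long string is adjacent to
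some $\alpha_j$.
\end{proof}

\chapter{Differential Equations and Exponents}

In this chapter we replace $\rho$ by a first-order system, and study how the shape constrains the
eigenvalues of its residue at $q=0$.

\section{First-order systems}\label{sec:systems}

Let $V$ be graded of dimension $d$. Write $\mf{g}_n$ for the space of endomorphisms of degree $n$, and
let $K\in\mf{g}_0$ act on $V_j$ as $\kappa_j$. Put
$$\mf{u}=\bigoplus_{n\geq1}\mf{g}_{-n},\qquad\mc{A}=\bigoplus_{n\geq1}\m_{2n+2}\otimes\mf{g}_{-n}.$$
Evaluation at $q=0$ maps $\mc{A}$ onto $\mf{u}$. A \textbf{connection} of shape $\sigma$ is an element
$A\in N+\mc{A}$, where $N\in\mf{g}_1$ has shape $\sigma$. Its \textbf{residue} is
$$B=K+A|_{q=0}\ \in\ K+N+\mf{u}.$$
We write $\nabla_A=D\otimes1+A$. This is an operator of degree one on $\m\otimes V$, where
$\m_{2n}\otimes V_i$ has degree $n+i$.

\begin{prop}\label{prop:system}
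Let $A$ be a connection of shape $\sigma$ whose residue $B$ has eigenvalues with real parts in
$[0,1)$. There is a representation $\rho_A$ on $V$, with $L=B$, and an isomorphism of graded
$\m$-modules $\Xi:\m\otimes V\to\h(\rho_A,\up)$ which carries $\nabla_A$ to $D$. For homogeneous $v\in V$,
the leading coefficient of $\Xi v$ is $v$. In particular $\rho_A$ has shape $\sigma$. Every
representation of shape $\sigma$ is equivalent to some $\rho_A$.
\end{prop}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:system}
\theta\,\Xi=\Xi\,(A+E_2K).
\end{equation}
It says that $D(\Xi v)=\Xi Av$ for $v\in V_j$, where $\Xi v$ is given weight $k_j$. No two eigenvalues
of $B$ differ by a nonzero integer. By the Frobenius method \cite[Ch.\ 4, Th.\ 4.1]{CL}, there is a
solution $\Xi=q^BQ(q)$ with $Q$ holomorphic and invertible in $|q|<1$, and $Q(0)=I$.

Slashing each column of $\Xi$ by $\gamma$, in its own weight, gives another solution, because $D$
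commutes with the slash action and the entries of $A$ are modular. This solution is
$\rho_A(\gamma)\Xi$ for a constant matrix $\rho_A(\gamma)$. Then $\rho_A$ is a representation, it has the
required sign at $-I$, and $\up(T)\rho_A(T)=e^{2\pi iB}$. If $F\in\h_j(\rho_A)$, the $V_i$-component of
$\Xi^{-1}F$ is holomorphic on $\bb{H}$ and at $q=0$, and transforms with weight $2(j-i)$. So it lies in
$\m\otimes V_i$, and $\Xi$ is an isomorphism.

Conversely, given $\rho$, let $\Xi$ be the matrix of a homogeneous basis of $\h$, and let $A$ be the
matrix of $D$. Since $\m_2=0$, $A$ is a connection, and (\ref{eq:system}) holds. By
Theorem~\ref{thm:free}, $\Xi=q^LQ(q)$ with $Q(0)$ invertible. Comparing constant terms gives
$LQ(0)=Q(0)B$. Hence $\rho_A$ is defined, and it is equivalent to $\rho$.
\end{proof}

We also need duality. All of the above remains valid if $\up$, $k_0$ and $[0,1)$ are replaced by
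$\up^{-1}$, $-k_0$ and $(-1,0]$, except that the range in (\ref{eq:window}) becomes $-5\leq j\leq0$.
\emph{We always use these conventions for the contragredient $\rho^*$.} Grade $V^*$ by
$(V^*)_j=(V_{-j})^*$. The inverse transpose of $\Xi$ solves (\ref{eq:system}) for the connection
$-A^t$. Therefore $\rho_A^*=\rho_{-A^t}$, which has residue $-B^t$ and shape $\sigma^*$.

\begin{lem}\label{lem:const}
If $U$ is a graded subspace with $0\neq U\neq V$ and $AU\subset\m\otimes U$, then $\rho_A$ is reducible.
\end{lem}

\begin{proof}
The restriction of $\Xi$ to $U$ satisfies a first-order linear system. So a linear form which vanishes
on $\Xi(z)U$ for one $z$ does so for all $z$, and $\Xi(z)U$ is independent of $z$. It is invariant,
since $\rho_A(\gamma)\Xi(z)U=\Xi(\gamma z)U$.
\end{proof}

\section{Exponents forced by the shape}

\begin{lem}\label{lem:forced}
Let $B\in K+N+\mf{u}$, where $N$ has shape $\sigma$. Then $\kappa_j$ is an eigenvalue of $B$ of geometric
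multiplicity at least $e_j$. If its algebraic multiplicity is exactly $e_j$, then the spectral
projector $\pi_j$ satisfies
$$\pi_jV=\ker(B-\kappa_j)\subset V_{\leq j},\qquad\pi_jV_{<j}=0.$$
\end{lem}

\begin{proof}
The operator $B-\kappa_j$ maps $V_{<j}\oplus(V_j\cap\ker N)$ into $V_{<j}\oplus NV_{j-1}$. The
dimensions of these spaces differ by $m_j-r_j-r_{j-1}$, so $\ker(B-\kappa_j)\cap V_{\leq j}$ has
dimension at least $e_j$. Applying this to $-B^t$ gives $e_j$ independent left eigenvectors for
$\kappa_j$ which vanish on $V_{<j}$. All the assertions follow.
\end{proof}

\section{Prescribing the exponents}

We now show that a linked and balanced shape imposes no condition on the eigenvalues of $B$ beyond
their sum. We start with a combinatorial inequality.

Let $\hom(\sigma,\tau)$ be the dimension of the space of graded maps commuting with $N$, from a space
of shape $\sigma$ to one of shape $\tau$. It is additive in each variable. For strings,
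$\hom([a,b],[a',b'])$ is 1 if $a'\leq a\leq b'\leq b$, and is 0 otherwise. Put
$$(\sigma,\tau)=\sum_jm_j(\sigma)m_j(\tau)-\hom(\sigma,\tau)-\hom(\tau,\sigma).$$

\begin{lem}\label{lem:pairing}
Let $\sigma=\sigma_1+\dots+\sigma_n$ be linked and balanced, where each $\sigma_i$ is either a nonempty
balanced shape or one singleton. Then $\sum_{i<l}(\sigma_i,\sigma_l)\geq n-1$.
\end{lem}

\begin{proof}
Two strings admit nonzero maps in both directions only if they are equal. We therefore have the
following values:
\begin{itemize}
\item For long strings $\alpha,\beta$ we have $(\alpha,\beta)\geq0$, and $(\alpha,\beta)\geq1$ if they are
adjacent.
\item For a long string $\beta$, the number $([j],\beta)$ is 1 if $\beta\supset[j-1,j+1]$, and 0
otherwise.
\item The number $([j],[j'])$ is $-1$ if $j=j'$, and 0 otherwise.
\end{itemize}
Let $\sigma_1,\dots,\sigma_u$ be the balanced parts. For $i<l\leq u$, the terms of $(\sigma_i,\sigma_l)$
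which involve a singleton add up to
$$\sum_j\big(x_j(\sigma_i)p_j(\sigma_l)+x_j(\sigma_l)p_j(\sigma_i)-x_j(\sigma_i)x_j(\sigma_l)\big)\geq0.$$
Each balanced part contains a long string. Hence Lemma~\ref{lem:graph} gives
$\sum_{i<l\leq u}(\sigma_i,\sigma_l)\geq u-1$.

Suppose that $y_j$ of the remaining parts equal $[j]$. The balanced parts contain $x_j-y_j$ copies of
$[j]$, and all $p_j$ strings passing through $j$. So the remaining pairs contribute
$$\sum_j\left(y_j(p_j-x_j+y_j)-\binom{y_j}{2}\right)\geq\sum_jy_j=n-u.\qedhere$$
\end{proof}

Fix $(V,N)$ of dimension $d$. A \textbf{flag} $\F$ will mean a complete flag in each $V_j$, and
$\Fl=\Fl(V)$ is the variety of flags. Let $\mf{b}_\F\subset\mf{g}_0$ be the algebra of endomorphisms
preserving $\F$, and $\mf{n}_\F$ its nilpotent radical. Put
$$\End(\F)=\{\varphi\in\mf{b}_\F\mid[N,\varphi]=0\},\qquad
\Fl_\varepsilon=\{\F\in\Fl\mid\dim\End(\F)=\varepsilon\}.$$
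The trace form identifies $\mf{g}_0/\mf{n}_\F$ with $\mf{b}_\F^*$, which has dimension $\dim\Fl+d$.
Consider the linear map
$$\mu_\F:\mf{g}_{-1}\to\mf{g}_0/\mf{n}_\F,\qquad Y\mapsto[Y,N].$$
Since $\tr(\varphi[Y,N])=\tr(Y[N,\varphi])$, its image is the annihilator of $\End(\F)$. Thus
\begin{equation}\label{eq:kermu}
\dim\ker\mu_\F=\dim\mf{g}_{-1}-\dim\Fl-d+\varepsilon\qquad(\F\in\Fl_\varepsilon).
\end{equation}
A \textbf{decomposition} of $\F$ is a decomposition of $V$ into nonzero graded $N$-stable summands, such
that each member of $\F$ is the sum of its intersections with them. We call $\F$
\textbf{indecomposable} if it has no decomposition with two or more summands.

\begin{lem}\label{lem:indec}
The indecomposable flags in $\Fl_\varepsilon$ form a constructible set of dimension at most
$\dim\Fl+1-\varepsilon$. If an indecomposable flag exists and $d\geq2$, then the shape of $(V,N)$ is
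balanced.
\end{lem}

\begin{proof}
A flag is decomposable exactly when $\End(\F)$ contains an idempotent other than 0 and 1, so the set
is constructible. Choose distinct $\zeta_1,\dots,\zeta_d\in\bb{C}$ with sum zero, such that no nonempty
proper subsum is zero, and assign them to the $d$ steps of a flag. Let $\mc{Y}$ be the variety of those
$Y\in\mf{g}_{-1}$ for which $[Y,N]$ has, on each $V_j$, the eigenvalues assigned to $V_j$. Each
$Y\in\mc{Y}$ determines a unique flag stable under $[Y,N]$, with the assigned eigenvalues on its steps.
This gives a morphism $\mc{Y}\to\Fl$. Its fibre over $\F$ is the fibre of $\mu_\F$ over the functional
$\varphi\mapsto\sum\zeta_i\varphi_{ii}$, where $\varphi_{ii}$ is the eigenvalue of $\varphi$ on the $i^{th}$
step.

We claim that $\dim\mc{Y}\leq\dim\mf{g}_{-1}-d+1$. Let $Y\in\mc{Y}$, and let $\pi^1,\dots,\pi^d\in\mf{g}_0$ be
the spectral projectors of $[Y,N]$. The differentials of the $d$ eigenvalues are
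$Y'\mapsto\tr(\pi^i[Y',N])$. The linear relations among them are the elements of
$\bigoplus\bb{C}\pi^i$ which commute with $N$. These form a subalgebra, spanned by its idempotents
$\pi=\sum_{i\in I}\pi^i$. For such an idempotent $\sum_{i\in I}\zeta_i=\tr(\pi[Y,N])=0$, so $\pi$ is 0 or 1.
The differentials therefore have rank $d-1$, which proves the claim.

If $\F$ is indecomposable, every $\varphi\in\End(\F)$ has a single eigenvalue, so
$\sum\zeta_i\varphi_{ii}=0$. The fibre of $\mc{Y}$ over $\F$ is then nonempty, of dimension
(\ref{eq:kermu}), and the first assertion follows from the claim. If $d\geq2$, all the $\zeta_i$ are
nonzero. For $Y\in\mc{Y}$ the map $YN-NY$ is then invertible on $V_j$, where its rank is at most
$r_j+r_{j-1}$. Hence $e_j=0$.
\end{proof}

\begin{lem}\label{lem:strata}
If the shape $\sigma$ of $(V,N)$ is linked and balanced, then $\dim\Fl_\varepsilon\leq\dim\Fl+1-\varepsilon$
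whenever $\Fl_\varepsilon$ is nonempty.
\end{lem}

\begin{proof}
Every flag has a decomposition $V=U_1\oplus\dots\oplus U_n$ for which the induced flags $\F_i$ are
indecomposable. Fix the shapes $\sigma_i$ of the $U_i$, the numbers $\varepsilon_i=\dim\End(\F_i)$, and the
order in which the steps of the $\F_i$ are interleaved. There are finitely many choices. Let $\mc{Z}$
be the constructible set of all $(U_i,\F_i)_{i=1}^n$ of the chosen type. It comes with a map
$\mc{Z}\to\Fl$, and we may assume that it is nonempty.

The decompositions of $V$ with the given shapes form one orbit of the automorphism group of $(V,N)$,
of dimension $\sum_{i\neq l}\hom(\sigma_i,\sigma_l)$. Also
$$\dim\Fl=\sum_i\dim\Fl(U_i)+\sum_{i<l}\sum_jm_j(\sigma_i)m_j(\sigma_l).$$
By Lemma~\ref{lem:indec}, each $\sigma_i$ is balanced or a singleton, and
\begin{align*}
\dim\mc{Z}&\leq\sum_{i\neq l}\hom(\sigma_i,\sigma_l)+\sum_i\big(\dim\Fl(U_i)+1-\varepsilon_i\big)\\
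&=\dim\Fl+n-\sum_{i<l}(\sigma_i,\sigma_l)-\sum_i\varepsilon_i.
\end{align*}
By Lemma~\ref{lem:pairing} this is at most $\dim\Fl+1-\sum\varepsilon_i$.

For $\F\in\Fl_\varepsilon$, the unit group of $\End(\F)$ acts on the fibre of $\mc{Z}$ over $\F$, with
stabilizers of dimension $\sum\varepsilon_i$. A nonempty fibre thus has dimension at least
$\varepsilon-\sum\varepsilon_i$. So the image of $\mc{Z}$ meets $\Fl_\varepsilon$ in dimension at most
$\dim\Fl+1-\varepsilon$.
\end{proof}

\begin{prop}\label{prop:flat}
Let $N$ have a linked and balanced shape. For $c\in\bb{C}$ and $X\in\mf{u}$, let
$\chi(c,X)\in\bb{C}^{d-1}$ consist of the coefficients of $y^{d-2},\dots,y^0$ in $\det(y-cK-N-X)$. Then
the map
$$\bb{C}\times\mf{u}\to\bb{C}^d,\qquad(c,X)\mapsto(c,\chi(c,X))$$
is open and surjective, and all its fibres have pure dimension $\dim\mf{u}-d+1$. In particular, any $d$
complex numbers with sum $\tr K$ are the eigenvalues of some $B\in K+N+\mf{u}$.
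\end{prop}

\begin{proof}
Let $\mc{N}$ be the set of $Y\in\mf{g}_{-1}$ such that $[Y,N]$ is nilpotent. It is the union of the spaces
$\ker\mu_\F$. By (\ref{eq:kermu}) and Lemma~\ref{lem:strata}, it has codimension at least $d-1$ in
$\mf{g}_{-1}$.

Define a polynomial map $\xi$ on $\mf{g}_{-1}$ by
$$N+\xi(Y)=e^{-Y}\big(N+[Y,N]\big)e^{Y}.$$
The terms of degree zero cancel, so $\xi$ takes values in $\mf{u}$, and $\xi(0)=0$. The operator $N+[Y,N]$
is block triangular, so $N+\xi(Y)$ is nilpotent exactly when $Y\in\mc{N}$.

Let $t\in\bb{C}^\times$ multiply $c$ by $t$ and $\mf{g}_{-n}$ by $t^{n+1}$. This replaces $cK+N+X$ by a
conjugate of $t(cK+N+X)$, so our map is homogeneous for positive weights on both sides. Every
irreducible component $Z$ of $\{X\in\mf{u}\mid N+X\text{ nilpotent}\}$ therefore contains 0. Thus
$\xi^{-1}(Z)$ is a nonempty subset of $\mc{N}$. Since $\mf{u}$ is smooth,
$$\operatorname{codim}_{\mf{u}}Z\geq\operatorname{codim}_{\mf{g}_{-1}}\xi^{-1}(Z)\geq d-1.$$
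So the fibre over the origin has codimension $d$ in $\bb{C}\times\mf{u}$.

The local fibre dimension is upper semicontinuous and invariant under the scaling, which contracts
everything to the origin. Hence all nonempty fibres have pure codimension $d$. A holomorphic map to
$\bb{C}^d$ with this property is open. Its image contains a neighbourhood of the origin and is stable
under scaling, so it is all of $\bb{C}^d$.
\end{proof}

\chapter{Vector-Valued Modular Forms of Arbitrary Dimension}\label{ch:main}

This chapter contains the classification theorems. In dimension one $\h=\m\eta^{2k_j}$ for some
$0\leq j\leq5$, so we assume from now on that $d\geq2$.

\section{Preliminaries}

The first assertion of the next lemma strengthens the no-gap lemma of \cite{FM}.

\begin{lem}\label{lem:necessary}
Let $\rho$ be irreducible, of shape $\sigma$. Then $\sigma$ is linked, and $\phi_j(\sigma)\geq0$ and
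$\phi_j(\sigma^*)\geq0$ for all $j$.
\end{lem}

\begin{proof}
Write $\rho=\rho_A$, and let $[a,b]$ be the smallest interval containing the strings. We apply
Lemma~\ref{lem:const}. If $a=b$ then $A=0$, which is impossible. If $b=a+1$ then $A=N+E_4Y$ with
$Y\in\mf{g}_{-1}$. Take an eigenvector $v\in V_a$ of $YN$. The span of $v$ and $Nv$ is stable under $N$ and
$Y$, so it equals $V$, and $\sigma=[a,a+1]$. Finally, suppose that $a<j<b$ and $p_j=0$, and put
$U=V_{<j}\oplus NV_{j-1}$. This space is stable under $\mf{u}$, and also under $N$ because
$N^2V_{j-1}=0$. It contains $V_a$ but not $V_b$, a contradiction. So $\sigma$ is linked.

By Lemma~\ref{lem:basic}, $\h_{j+1}/D\h_j$ has dimension $h_{j+1}-h_j$. It maps onto $V_{j+1}/NV_j$, of
dimension $m_{j+1}-r_j$. By (\ref{eq:phi}) this says that $\phi_j(\sigma)\geq0$. The same argument
applies to $\rho^*$.
\end{proof}

We also need a test for irreducibility in the presence of forced exponents.

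\begin{lem}\label{lem:irred}
Let $\rho$ have shape $\sigma$. Suppose that its exponents are the $\kappa_j$, $0\leq j\leq5$, with
multiplicities $e_j$, together with generic numbers $\lambda_1,\dots,\lambda_{d'}$, where $d'\geq2$. If
$D$ is injective on $\h_j(\rho)$ and on $\h_{-j}(\rho^*)$ for $0\leq j\leq5$, then $\rho$ is irreducible.
\end{lem}

\begin{proof}
Write $\rho=\rho_A$, and let $W$ be an invariant subspace with $0\neq W\neq V$. By
Lemma~\ref{lem:basic}\,i), the exponents of $W$ include all of the $\lambda_i$ or none of them. In the
first case we pass to the annihilator of $W$ in $\rho^*$. So we may assume that they include none.

No $\lambda_i$ equals a $\kappa_j$, so Lemma~\ref{lem:forced} applies to the projectors $\pi_j$. We have
$W=\bigoplus_{j=0}^5W^j$ with $W^j=\pi_jW$, and $B$ acts on $W^j$ as $\kappa_j$. Since $\pi_jV_{<j}=0$,
\begin{equation}\label{eq:filtration}
W\cap V_{\leq i}\subset\bigoplus_{j\leq i}W^j.
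\end{equation}
Choose a homogeneous basis of $\h(\rho|_W,\up)$, with $n_j$ elements of weight $k_j$. Their leading
coefficients are linearly independent, and the leading coefficient of a form in $\h_j$ lies in
$V_{\leq j}$. So (\ref{eq:filtration}) gives
$$\sum_{j\leq i}n_j\leq\sum_{j\leq i}\dim W^j\qquad\text{for all }i.$$
By Theorem~\ref{thm:free}, $\sum n_j=\sum\dim W^j$ and $\sum jn_j=\sum j\dim W^j$. Summing over $i$ shows
that all the above inequalities are equalities, so $n_j=\dim W^j$ for all $j$.

Let $F$ be a basis element of least weight $k_j$. Then $0\leq j\leq5$, and by (\ref{eq:filtration}) the
leading coefficient $v$ of $F$ lies in $W^j$. The leading coefficient of $DF$ is $(B-\kappa_j)v=0$.
Hence $DF/\Delta\in\h_{j-5}(\rho|_W)=0$, contrary to the injectivity of $D$.
\end{proof}

\section{Generic exponents}

\begin{thm}\label{thm:generic}
Let $\lambda_1,\dots,\lambda_d$ be generic, with real parts in $[0,1)$, and let $\sigma$ be a shape of
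dimension $d$. The following are equivalent:
\begin{enumerate}
\item[i)] Some irreducible representation has exponents $\lambda_1,\dots,\lambda_d$ and shape $\sigma$.
\item[ii)] $\sigma$ is linked and balanced, and $\sum_jm_j\kappa_j=\sum_i\lambda_i$.
\end{enumerate}
When these hold, the equivalence classes of such representations depend on
$$\delta(\sigma)=\sum_{n\geq1}\omega_n\sum_jm_jm_{j-n}-\hom(\sigma,\sigma)-d+2$$
parameters. More precisely, they are the orbits of an algebraic group $\mc{G}$ acting, with trivial
stabilizers, on an affine variety of pure dimension $\dim\mc{G}+\delta(\sigma)$.
\end{thm}

\begin{proof}
Assume i). Then $\sigma$ is linked by Lemma~\ref{lem:necessary}. No $\lambda_i$ equals a $\kappa_j$, so
$\sigma$ is balanced by Lemma~\ref{lem:forced}. The sum is given by Theorem~\ref{thm:free}.

Assume ii), and fix $N$ of shape $\sigma$. By Proposition~\ref{prop:flat}, the $A\in N+\mc{A}$ whose
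residue has eigenvalues $\lambda_i$ form a nonempty affine variety of pure dimension
$\dim\mc{A}-d+1$. For each of them $\rho_A$ is irreducible, by Lemma~\ref{lem:basic}. This proves i).

Let $\mc{G}$ be the group of graded automorphisms $g$ of the $\m$-module $\m\otimes V$ which commute
with $N$ modulo $\m_+$, divided by the scalars. The change of basis from $\Xi$ to $\Xi g$ replaces $A$ by
$g^{-1}Ag+g^{-1}Dg$. Two connections in $N+\mc{A}$ give equivalent representations exactly when they
are related in this way. If $g$ fixes $A$, then $\Xi g\Xi^{-1}$ is constant and commutes with $\rho_A$,
so $g$ is scalar. The formula for $\delta(\sigma)$ now follows from
$$\dim\mc{G}=\hom(\sigma,\sigma)-1+\sum_{n\geq1}\dim\m_{2n}\,\dim\mf{g}_{-n}.\qedhere$$
\end{proof}

If the $\lambda_i$ are real and distinct, these representations are $T$-unitarizable.

\section{The classification of shapes}

We now remove every hypothesis on $\rho(T)$.

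\begin{thm}\label{thm:main}
Let $\sigma$ be a shape of dimension $d\geq2$. There is an irreducible representation of shape $\sigma$
if, and only if, the following hold:
\begin{enumerate}
\item[i)] $\sigma$ is linked.
\item[ii)] $\phi_j(\sigma)\geq0$ and $\phi_j(\sigma^*)\geq0$ for all $j$.
\item[iii)] $e_j=0$ unless $0\leq j\leq5$.
\item[iv)] $0\leq\sum_j(m_j-e_j)\kappa_j<\sum_j(m_j-e_j)$.
\end{enumerate}
There is an irreducible $T$-unitarizable representation of shape $\sigma$ if, and only if, in addition
the first inequality in iv) is strict.
\end{thm}

\begin{proof}
Let $\sigma'$ be obtained from $\sigma$ by removing $e_j$ copies of $[j]$, for each $j$. It is balanced,
and it is linked if $\sigma$ is. Put
$$d'=\sum_j(m_j-e_j),\qquad\tau=\sum_j(m_j-e_j)\kappa_j.$$
If $\sigma$ is linked then $d'\geq2$.\medskip

\emph{Necessity.} Lemma~\ref{lem:necessary} gives i) and ii). By Lemma~\ref{lem:forced}, $\kappa_j$ occurs
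at least $e_j$ times among the exponents, so iii) follows from (\ref{eq:window}). The other $d'$
exponents have sum $\tau$, which gives iv).

Suppose that $\rho$ is $T$-unitarizable and $\tau=0$. These $d'$ exponents are then all zero, so each
$\kappa_j\neq0$ has multiplicity exactly $e_j$. Since $B$ is diagonalizable,
$B=\sum_{\kappa_j\neq0}\kappa_j\pi_j$. By Lemma~\ref{lem:forced} each of these projectors preserves every
$V_{\leq i}$. Then so does $B$, which means that $N=0$. This contradicts i).\medskip

\emph{Sufficiency.} Let $\Lambda$ be the set of $d'$-tuples with sum $\tau$ whose entries lie in the
interval $(0,1)$ if $\tau>0$, or in $i\bb{R}$ if $\tau=0$. By iv) it is a nonempty open subset of a real
form of the complex hyperplane $\sum\lambda_i=\tau$. Any proper algebraic subset of this hyperplane meets
$\Lambda$ in a set of measure zero. In particular, almost every point of $\Lambda$ is generic and has
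distinct entries.

By Theorem~\ref{thm:generic}, there is a connection $A'$ of shape $\sigma'$, on a space $V'$, such that
$\rho_{A'}$ is irreducible. Put $V=V'\oplus V''$, where $\dim V''_j=e_j$. Then $A_0=A'\oplus0$ is a
connection of shape $\sigma$, say $A_0\in N+\mc{A}$. Write $P_j$ for the degree $j$ part of $\m\otimes V$,
of dimension $h_j$, and $P_j^+$ for that of $\m_+\otimes V$.

We first find $A\in N+\mc{A}$ such that $\nabla_A$ is injective on $P_j$ for $0\leq j\leq5$. For these $j$,
the kernel of $\nabla_{A_0}$ on $P_j$ is $V''_j$. Indeed, $\nabla_{A'}$ is injective by
Lemma~\ref{lem:basic}, $V''$ lies in degrees $0,\dots,5$ by iii), and $D$ is injective on $\m_k$ for
$0<k<12$. So $\nabla_{A_0}P_j$ has dimension $h_j-e_j$. Its image in $P_{j+1}/P_{j+1}^+=V_{j+1}$ is $NV_j$,
so it meets $P_{j+1}^+$ in dimension $h_j-e_j-r_j$. The image of $P_{j+1}^+$ in
$P_{j+1}/\nabla_{A_0}P_j$ therefore has dimension
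$$(h_{j+1}-m_{j+1})-(h_j-e_j-r_j)=\phi_j(\sigma)+e_j\geq e_j.$$
An element of $\mc{A}$ is an arbitrary collection of linear maps $V_j\to P_{j+1}^+$. Hence some
$X\in\mc{A}$ embeds $V''_j$ in $P_{j+1}/\nabla_{A_0}P_j$ for each $0\leq j\leq5$. Then $\nabla_{A_0}+tX$ is
injective on these $P_j$ for small $t\neq0$: after rescaling $V''_j$ by $t^{-1}$, it tends to an injective
map.

Injectivity is a Zariski open condition on $A$. The same argument applies to $-A_0^t$, using
$\phi_j(\sigma^*)\geq0$. So there is a dense Zariski open set $\mc{O}\subset N+\mc{A}$ on which $\nabla_A$ is
injective in degrees $0,\dots,5$ and $\nabla_{-A^t}$ is injective in degrees $-5,\dots,0$.

By Lemma~\ref{lem:forced}, the residue of any $A\in N+\mc{A}$ has characteristic polynomial
$$f_A(y)\prod_j(y-\kappa_j)^{e_j},$$
where $f_A$ is monic of degree $d'$ and its roots have sum $\tau$. The morphism $A\mapsto f_A$ is onto the
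affine space of all such polynomials, by Proposition~\ref{prop:flat} applied to $V'$. The image of
$\mc{O}$ is therefore dense and constructible, so it contains a dense Zariski open set. We may thus
choose $A\in\mc{O}$ such that the roots of $f_A$ form a generic point of $\Lambda$ with distinct entries.

By iii), all eigenvalues of the residue $B$ have real part in $[0,1)$. So $\rho_A$ is defined and has
shape $\sigma$. It is irreducible by Lemma~\ref{lem:irred}. By Lemma~\ref{lem:forced}, $B$ is
diagonalizable. If $\tau>0$ its eigenvalues are real, and $\rho_A$ is $T$-unitarizable.
\end{proof}

\section{Dimension less than nine}

\begin{cor}\label{cor:small}
For $2\leq d\leq8$, the shapes of the irreducible $T$-unitarizable representations of dimension $d$ are
exactly the linked and balanced shapes of dimension $d$ with $0<\sum m_jk_j<12d$.
\end{cor}

\begin{proof}
These shapes occur by Theorem~\ref{thm:generic}. By Theorem~\ref{thm:main}, it remains to show that
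its conditions i) and ii) force $\sigma$ to be balanced when $d\leq8$.

If $a$ is the least index with $m_a\neq0$, then $\phi_a\geq0$ says that $r_a=m_a$. So $x_a=0$, and the same
holds at the greatest index. Suppose that $e_j>0$. Then $j$ is neither of these indices, so
$x_j>p_j\geq1$ and $m_j\geq3$. At most six of the $m_i$ are nonzero. They are consecutive and include
$m_{j+1}$, so $m_i=0$ for $i\leq j-5$. Thus $\phi_j\geq0$ reads $m_{j-1}\geq m_j-r_j$, and $e_j>0$ gives
$m_{j-1}>r_{j-1}\geq1$. In particular $j-1\neq a$, so $m_{j-2}\geq1$. By symmetry,
$d\geq1+2+3+2+1=9$.
\end{proof}

Up to translation, the shapes of dimension at most six are the following:
\begin{center}
\begin{tabular}{c|l}
$d$&shapes\\ \hline
2&$[0,1]$\\
3&$[0,2]$\\
4&$[0,3]$,\quad $[0,2]+[1]$\\
5&$[0,4]$,\quad $[0,3]+[i]$ ($i=1,2$),\quad $[0,2]+[i,i+1]$ ($i=0,1$)\\
6&$[0,5]$,\quad $[0,4]+[i]$ ($i=1,2,3$),\quad $[0,3]+[i,i+1]$ ($i=0,1,2$),\\
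&$[0,3]+[1]+[2]$,\quad $[0,2]+[1,3]$,\quad $2[0,2]$,\\
&$[0,2]+[1]+[i,i+1]$ ($i=0,1$)
\end{tabular}
\end{center}
The rows with $d\leq5$ are the cases found in \cite{Ma1}, now with no restriction on the eigenvalues of
$\rho(T)$.

\begin{rem}
The shapes $[0,3]+[1,2]$, $[0,2]+[1,3]$ and $[0,3]+[1]+[2]$ all have the Hilbert-Poincar\'e series
$$\frac{t^{k_0}(1+2t^2+2t^4+t^6)}{(1-t^4)(1-t^6)}.$$
By Theorem~\ref{thm:generic} they occur for the same generic exponents, in families with $2$, $1$ and $1$
parameters. So from dimension six on, the exponents and the Hilbert-Poincar\'e series together do not
even determine the number of generators over $\mc{R}$. The range in Corollary~\ref{cor:small} is
sharp: the unbalanced shape $[0,4]+[1]+2[2]+[3]$, of dimension nine, satisfies the conditions of
Theorem~\ref{thm:main}.
\end{rem}

\section{The number of generators over \texorpdfstring{$\mc{R}$}{R}}

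Let $\nu(\rho)$ be the least number of generators of the $\mc{R}$-module $\h(\rho,\up)$. By
Proposition~\ref{prop:strings} it is the number of strings, so
$$\nu(\rho)=d-\sum_jr_j.$$

\begin{thm}\label{thm:gens}
Let $\rho$ be irreducible, of dimension $d\geq2$. The following hold:
\begin{enumerate}
\item[i)] If no eigenvalue of $\rho(T)$ is a $12^{th}$ root of unity, then $\nu(\rho)\leq\lfloor d/2\rfloor$.
For each $d$, equality holds for some such $\rho$ which is $T$-unitarizable.
\item[ii)] In all cases $\nu(\rho)\leq4d/5$. For each $d\geq10$, some irreducible $T$-unitarizable $\rho$ has
$\nu(\rho)=8\lfloor d/10\rfloor-7$.
\end{enumerate}
\end{thm}

\begin{proof}
In i), no $\kappa_j$ is an exponent, so $m_j\leq r_{j-1}+r_j$ for all $j$ by Lemma~\ref{lem:forced}. Summing
gives $d\leq2\sum r_j$. For equality, apply Theorem~\ref{thm:generic}, with sufficiently general real
exponents, to the shapes $[0,1]$, $[0,2]+n[0,1]$ and $[0,2]+[1]+n[0,1]$.

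For ii), expanding $3\phi_0+2\phi_1+\phi_2\geq0$ gives
$$\sum_{j\leq2}m_j\leq3r_0+2r_1+r_2+\sum_{j<0}c_jm_j,$$
where $c_{-1},c_{-2},\dots$ has period six and begins $4,1,2,2,3,0$. Any two consecutive $c_j$ add up to at
most 5. For $j<0$ we have $m_j\leq r_{j-1}+r_j$, by Theorem~\ref{thm:main}\,iii). Therefore
$$\sum_{j\leq2}m_j\leq r_2+5\sum_{j\leq1}r_j.$$
Conditions ii) and iii) of Theorem~\ref{thm:main} are preserved by the reflection $j\mapsto5-j$, so also
$\sum_{j\geq3}m_j\leq r_2+5\sum_{j\geq3}r_j$. Adding these gives $d\leq5\sum r_j$, that is,
$\nu(\rho)\leq4d/5$.

Now let $n=\lfloor d/10\rfloor-1$. Choose a string $\alpha\supset[-2,7]$ of length $d-10n$, with midpoint
$5/2$ or $3$, and put
$$\sigma=\alpha+n\beta,\qquad\beta=[-2,-1]+[0]+[1]+\dots+[5]+[6,7].$$
This shape has dimension $d$ and $8n+1$ strings. It satisfies i) and iii) of Theorem~\ref{thm:main}. It
satisfies iv) strictly, since the mean of $j$ with weights $m_j-e_j$ lies between $5/2$ and $3$.

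As $\phi_j$ is additive, it suffices to check ii) for $\alpha$, $\beta$ and their duals. Each of these has
$m_j=1$ on an interval $[a,b]$ with $a<b$, has $m_j=0$ elsewhere, and has $r_a=1$. So $\phi_j=0$ for
$j\leq a$. For $j>a$,
$$\phi_j\geq\dim\m_{2(j-a+1)}-\dim\m_{2\max(0,j-b)}\geq0,$$
because the first weight exceeds the second by at least 4.
\end{proof}

\section{Arbitrary exponents}

Theorem~\ref{thm:generic} says nothing about, for instance, unipotent $\rho(T)$. We finish by showing
that many shapes occur for all exponents. Call an integer $j$ \textbf{slack} for $\sigma$ if
$p_j>\max(x_j,1)$, or if $p_j=m_j=1$.

Given a permutation $\psi$ of the strings of $\sigma$, there is for each string $\alpha$ a \textbf{step}
from the last integer of $\alpha$ to the first integer of $\psi(\alpha)$. We say that $\psi$
\textbf{descends} if every step goes strictly downward. A step \emph{covers} the interval between its
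two ends.

\begin{lem}\label{lem:cycle}
Let $\sigma$ be linked and balanced, let $b=a+7$, and suppose that every $j$ with $a<j<b$ is slack. Then
some descending permutation of the strings is a single cycle and has a step covering $[a,b]$.
\end{lem}

\begin{proof}
Let $a'\leq a$ be the largest integer at which a string begins, and $b'\geq b$ the smallest at which one
ends. For $a'<j<b'$ we have $p_j>x_j$, since either $j$ is slack, or $x_j=0$ and $p_j\geq1$. For any $j$,
$$\#\{\text{strings beginning before }j\}-\#\{\text{strings ending at or before }j\}=p_j-x_j.$$
Remove one beginning $a'$ and one end $b'$. This lowers the difference by one exactly when $a'<j<b'$,
so it remains nonnegative. Match the remaining ends with the remaining beginnings, both in increasing
order, and add the step from $b'$ to $a'$. We obtain a descending permutation with a step covering
$[a,b]$.

Among such permutations choose one with the fewest cycles. Fix a step covering $[a,b]$, call it
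\emph{special}, and let $C_0$ be its cycle. Each cycle is a closed walk on $\bb{Z}$, going up along strings
and down along steps. Every unit interval in its range is covered by as many of its steps as of its
strings, and by at least one. If steps of two different cycles cover a common unit interval, then
exchanging their targets merges the cycles, and the permutation still descends. By minimality, one of
the two steps must be special.

Suppose there is more than one cycle. Each cycle contains a long string, so by Lemma~\ref{lem:graph}
some cycle $C\neq C_0$ shares a unit interval $[i,i+1]$ with $C_0$. This interval is covered by the special
step. Let $[u,v]$ be the range of $C$. Each unit interval in $[u,v]$ is covered by at most one step outside
$C$, and hence by at most one string outside $C$. A string passing through $u$ is not in $C$, so
$p_u\leq1$. Also $m_u>p_u$, because $u$ lies in a string of $C$. Thus $u$ is not slack, and similarly $v$ is
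not. It follows that $v\leq a$, or $u\geq b$, or $[u,v]\supset[a,b]$. In the last case we may take $i=a$.

In every case $i\leq a$ or $i\geq b$. Exchange the targets of the special step and of a step of $C$ covering
$[i,i+1]$. One of the two new steps covers $[a,b]$, and there is one cycle fewer. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:all}
Let $\sigma$ be linked and balanced, of dimension $d$, with six consecutive slack integers. Let
$\lambda_1,\dots,\lambda_d$ be any complex numbers with real parts in $[0,1)$ and sum $\sum m_j\kappa_j$.
Then some irreducible representation has exponents $\lambda_1,\dots,\lambda_d$ and shape $\sigma$.
\end{thm}

\begin{proof}
Take $(V,N)$ of shape $\sigma$, with a basis of chains, and take $\psi$ as in Lemma~\ref{lem:cycle}. Define
$\Phi\in N+\mc{A}$ as follows. It agrees with $N$ on the basis, except that it sends the last vector of the
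chain $\alpha$ to $f_\alpha$ times the first vector of the chain $\psi(\alpha)$. If this step descends by $n$,
then $f_\alpha=E_{2n+2}$, with one exception: for one step with $n\geq7$ we take
$f_\alpha=\Delta E_{2n-10}$.

The characteristic polynomial of $\Phi$ is $y^d-\prod f_\alpha$, and $\prod f_\alpha$ has a simple zero at
$q=0$. So $\Phi|_{q=0}$ is nilpotent. By Eisenstein's criterion, $\Phi$ has no nonzero proper invariant
subspace over the field $\bb{C}((q))$.

By the openness in Proposition~\ref{prop:flat}, there are $\Phi_c\in N+\mc{A}$, for a sequence of nonzero
$c\to0$, such that $\Phi_c\to\Phi$ and $cK+\Phi_c|_{q=0}$ has eigenvalues $c\lambda_1,\dots,c\lambda_d$. Then
$A_c=c^{-1}\Phi_c$ is a connection of shape $\sigma$, and $\rho_{A_c}$ has the required exponents.

Suppose that every $\rho_{A_c}$ has a nonzero proper invariant subspace $W_c$. After passing to a
subsequence, the dimension $n$ and the exponents of $W_c$ do not depend on $c$. Take a homogeneous basis
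of the forms with values in $W_c$, view it in $\m\otimes V$, and let $\Omega_c\neq0$ be its exterior product in
$\m\otimes\bigwedge^nV$. The matrix of $\nabla_{A_c}$ in this basis has zero diagonal, since $\m_2=0$. Hence
$$cD\Omega_c+\Phi_c\Omega_c=0,$$
where $\Phi_c$ acts as a derivation. By Theorem~\ref{thm:free} the degree of $\Omega_c$ is fixed, so the
$\Omega_c$ lie in one finite-dimensional space. After rescaling, a subsequence converges to some
$\Omega\neq0$. It satisfies the Pl\"ucker relations and $\Phi\Omega=0$. So $\{w\mid w\wedge\Omega=0\}$ is an
$n$-dimensional $\Phi$-invariant subspace over $\bb{C}((q))$, a contradiction.
\end{proof}

\begin{rem}\label{rem:fail}
Some condition on $\sigma$ is needed, however large $d$ is. The shape $n[0,2]$ is linked and balanced, but
it never occurs for an irreducible representation which has $\kappa_0$ as an exponent. Indeed, in the
basis of Proposition~\ref{prop:strings} the connection agrees with $N$ on $V_0\oplus V_1$. Its component
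$V_2\to V_0$ is $E_6Y$ for some $Y$, and $\det(B-\kappa_0)=\pm\det Y$. If this vanishes, then
Lemma~\ref{lem:const} applies to $U=YV_2\oplus V_1\oplus V_2$.
\end{rem}

\end{document}
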